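\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof of the Nearly Tight Lower Bound for\\
Relaxed Locally Decodable Codes via Tapered Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Gur, and Saraogi proved that a relaxed locally decodable code with a
non-adaptive $q$-query decoder needs length $n=k^{1+\Omega(1/q)}$ to encode $k$ bits.
We give an elementary two-page proof of their theorem, with the same exponent and
without its logarithmic loss. The proof also shows that at constant rate such codes
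need $\Omega(\log k)$ queries, improving on $\Omega(\log k/\log\log k)$.

The main step is a short induction on families of sets along which the degrees decay
geometrically. It takes the place of spreadness, Janson's inequality, and robust daisies.
\end{abstract}

\section{Introduction}

Relaxed locally decodable codes (RLDCs) originate in the work of Ben-Sasson,
Goldreich, Harsha, Sudan, and Vadhan~\cite{BGHSV06} on short PCPs. The decoder of a
$(q,\delta,\sigma)$-RLDC $C\colon\{0,1\}^k\to\Sigma^n$ is asked for one message bit and
may read $q$ symbols of a received word. On a codeword it must always be right. If up
to $\delta n$ symbols were changed, then with probability at least $\sigma$ it must
either be right or give up, by outputting $\bot$.

The option of giving up makes length $n=k^{1+O(1/q)}$
achievable~\cite{BGHSV06,Goldreich24}. Goldberg, Gur, and Saraogi~\cite{GGS25} showed
that for non-adaptive decoders this is optimal, up to the constant in the exponent.
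The purpose of this paper is to give a simple proof of their result.

\subsection{Main result}

All logarithms are to base $2$.

\begin{thm}\label{thm:main}
Every non-adaptive $(q,\delta,\sigma)$-RLDC $C\colon\{0,1\}^k\to\Sigma^n$ with
$\delta\ge n^{-\sigma/(2q)}$ satisfies
\[
  n\ \ge\ \left(\frac{\sigma^2\,k}{24\,q^2\log^2|\Sigma|}\right)^{1+\frac{1}{\lceil q/\sigma\rceil}} .
\]
\end{thm}

Theorem~1 of~\cite{GGS25} is this inequality with the larger denominator
$38q^4\log^2|\Sigma|\log^2k$ (where $k\ge2$). It therefore follows in full, for every
alphabet, query complexity and soundness. Changing one averaging step in the proof
removes the factor $q^2$ as well, at the price of a constant factor in the exponent.

\begin{thm}\label{thm:rate}
Every non-adaptive $(q,\delta,\sigma)$-RLDC $C\colon\{0,1\}^k\to\Sigma^n$ satisfies
\[
  (\delta n)^{\sigma/(2q)}\ \le\ 22\log^2|\Sigma|\cdot\frac nk .
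\]
In particular, if $\delta$, $\sigma$ and $|\Sigma|$ are constants and $n=O(k)$, then
$q=\Omega(\log k)$.
\end{thm}

The previous bound at constant rate was
$q=\Omega(\log k/\log\log k)$~\cite{GGS25,GGS26}. Goldberg~\cite{Goldberg24} showed
that a binary linear $(q,\delta,\sigma)$-RLDC is also a non-adaptive
$(q+1,\delta,\sigma)$-RLDC. So, as in~\cite{GGS25}, both theorems apply to binary linear
codes with adaptive decoders, after replacing $q$ by $q+1$.

\subsection{Tapered sets}

Given a distribution $\mu$ over subsets of $[n]$, the \emph{degree} of $u\in[n]$ is
$d(u)=\Pr_{S\sim\mu}[u\in S]$. The proof needs a single combinatorial notion.

\begin{definition}[Tapered set]\label{def:tapered}
Let $\theta>0$ and $r>1$. A subset of $[n]$ is \emph{$(\theta,r)$-tapered} if its
elements can be listed as $u_1,\dots,u_s$ so that $d(u_j)\le\theta r^{-j}$ for every
$j$. In particular, the empty set is tapered.
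\end{definition}

Essentially this condition appears in~\cite[Section~5.1]{GGS25}, in the definition of a
``good boundary''. There it is a step towards \emph{spreadness}, an upper bound on
$\Pr[T\subseteq S]$ for all non-empty sets $T$, which in turn is the input to Janson's
inequality. Our point is that it is much easier to use the condition directly. The
order of the elements, which is forgotten in passing to spreadness, is just what is
needed to prove by induction that a random sample contains one of the sets
(Lemma~\ref{lem:sampling}).

As a result, we do not need Janson's inequality or any other concentration bound. We
do not count intersecting pairs, pad sets to a common size, or pass from a distribution
to an unweighted family. We also use no punctured or conditioned distributions, and we
neither modify the given decoder nor construct a new one. The only outside facts used
are basic properties of Shannon entropy.

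\subsection{Related work}

\paragraph{Lower bounds.}
Bounding the message length by the size of a random sample of the codeword goes back to
Katz and Trevisan~\cite{KT00}. Gur and Lachish~\cite{GL21} brought this approach to
RLDCs by enumerating all assignments to a \emph{kernel} of frequently queried
coordinates; a similar idea was used for property testers by Fischer, Lachish, and
Vasudev~\cite{FLV15}. Their bound $n=k^{1+\widetilde\Omega(1/q^2)}$ was extended to
adaptive decoders in~\cite{DGL23}. Goldreich~\cite{Goldreich23} simplified the
non-adaptive proof and obtained $k^{1+\Omega(1/q^2)}$, choosing the kernel by averaging
over degree thresholds. Like~\cite{GGS25}, we work within this framework.

Recently, Goldberg, Gur, and Saraogi~\cite{GGS26} proved $n=k^{1+\Omega(1/q)}$ for
binary codes with adaptive decoders and two-sided error, a setting that we do not
treat. Their proof keeps the spreadness extraction lemma of~\cite{GGS25}, and combines
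it with a capped Horvitz--Thompson estimator and concentration for self-bounding
functions. They also observe that recovering each message bit with constant probability
is enough, which saves a factor of $\log k$. Lemma~\ref{lem:entropy} is a form of that
observation. As described in~\cite[Section~2.3]{GGS26}, Carenini uses a ``ranked''
spreadness extraction lemma for a related problem on non-adaptive property testers; we
know that work only through this description.

\paragraph{The two combinatorial lemmas.}
Lemma~\ref{lem:labels} is a version of the token-shifting claim
of~\cite[Section~5.1]{GGS25}. We prove it in a single greedy pass, using the parking rule
of Konheim and Weiss~\cite{KW66}. Our main contribution is Lemma~\ref{lem:sampling} with
its inductive proof. The case split in that proof is the familiar branching on the
literals of one clause, as in~\cite{MS85}.

\subsection{Open problem}

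Does the bound $q=\Omega(\log k)$ hold at constant rate for non-linear codes with
adaptive decoders? Even for linear codes, the question raised in~\cite{GGS25} remains:
the construction of Cohen and Yankovitz~\cite{CY24} makes $(\log k)^{2+o(1)}$ queries,
roughly the square of the lower bound.

\section{Proof overview}

Reveal each symbol of $C(x)$ independently with probability $p$. If every bit $x_i$ is
likely to be determined by the revealed symbols, then $k=O(pn\log|\Sigma|)$. We show that
this happens for $p\approx1/r$, where $r=n^{1/c}$ and $c$ is an integer slightly larger
than $q/\sigma$. Let $\mu$ be the distribution of the decoder's query set for the index $i$.

\begin{itemize}
\item \textbf{Step 1: Tapered sets are easy to sample.}
Take a tapered set and look for its elements in the sample, from the lowest degree to the
highest. At the first missing element, discard all sets that contain it and start again
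with another set. The loss of mass is at most the degree of that element. Each step
along the set multiplies the bound on this loss by $r$, but multiplies the probability
of getting that far by $p$, and the two effects cancel. A family of $(\theta,r)$-tapered
sets of constant mass is thus missed with probability $2^{-\Omega(1/\theta)}$.

\item \textbf{Step 2: Finding tapered sets.}
Consider the degree thresholds $\theta_t=qr^{-t}$. For each query set, the part of it
that has degree at most $\theta_t$ is $(\theta_t,r)$-tapered for all but $q$ values of
$t$. Hence one of the first $c$ thresholds fails with probability at most $q/c<\sigma$.
The coordinates above this threshold form the kernel, which has size at most
$q/\theta_t$.

\item \textbf{Step 3: A union bound.}
Group the codewords with the wrong value of $x_i$ according to their values on the
kernel. By soundness, each group is ruled out by a family of query sets of mass at least
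$\sigma$, and it suffices to sample one of them outside the kernel. By Steps 1 and 2, the
probability of sampling none is small enough to sum over all groups.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Steps 1, 2 and 3 are carried out in
Sections~\ref{sec:sampling}, \ref{sec:labels} and~\ref{sec:rldc}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $W\sim\Bin([n],p)$ for a random set that includes each element of $[n]$
independently with probability $p$. The restriction of a word $w$ to a set $S$ is $w_S$.
For a family of sets $\F$, we write $\mu(\F)=\Pr_{S\sim\mu}[S\in\F]$.

\begin{definition}[Non-adaptive RLDC]
Let $k,q\ge1$ be integers, $\delta>0$ and $0<\sigma\le1$. A map
$C\colon\{0,1\}^k\to\Sigma^n$ is a \emph{non-adaptive $(q,\delta,\sigma)$-RLDC} if it has
a randomized decoder of the following kind. Given $i\in[k]$, the decoder draws a set
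$S\subseteq[n]$ of size at most $q$ from a distribution $\mu_i$, reads the symbols $w_S$
of its input $w\in\Sigma^n$, and outputs $0$, $1$ or $\bot$. For every $x\in\{0,1\}^k$:
\begin{enumerate}
\item (completeness) if $w=C(x)$, the output is $x_i$ with probability $1$;
\item (soundness) if $w$ and $C(x)$ differ in at most $\delta n$ coordinates, the output
lies in $\{x_i,\bot\}$ with probability at least $\sigma$.
\end{enumerate}
\end{definition}

We put $L=\log|\Sigma|$. Completeness makes $C$ injective, so $L\ge1$ and $k\le nL$.

\section{The sampling lemma}\label{sec:sampling}

\begin{lemma}[The Sampling Lemma]\label{lem:sampling}
Let $\mu$ be a distribution over subsets of $[n]$, let $K\subseteq[n]$, and let $\F$ be a
family such that $S\setminus K$ is $(\theta,r)$-tapered for every $S\in\F$. If
$\alpha\ge1$ and $p=2\alpha/r<1$, then
\[
  \Pr_{W\sim\Bin([n],p)}\bigl[\text{no member of $\F$ is contained in $K\cup W$}\bigr]
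  \ \le\ 2^{-\alpha\mu(\F)/\theta}.
\]
\end{lemma}

\begin{proof}
Denote the probability by $f(\F)$. We use induction on $|\F|$; for $\F=\emptyset$ both
sides equal $1$. Pick $S\in\F$ and list $S\setminus K$ as $u_1,\dots,u_s$ according to
Definition~\ref{def:tapered}. If $S\not\subseteq K\cup W$, then one of the events
\[
  E_j=\{u_j\notin W\text{ and }u_{j+1},\dots,u_s\in W\},\qquad 1\le j\le s,
\]
occurs. Let $\F_j=\{T\in\F: u_j\notin T\}$. Conditioning on $E_j$ amounts to deleting
$u_j$ from $W$ and inserting $u_{j+1},\dots,u_s$. Any member of $\F_j$ that lies in
$K\cup W$ before this change still does so afterwards. Hence
\[
  f(\F)\ \le\ \sum_{j=1}^s\Pr[E_j]\,f(\F_j)\ =\ \sum_{j=1}^s(1-p)p^{s-j}f(\F_j).
\]
We have $S\notin\F_j$ and $\mu(\F_j)\ge\mu(\F)-d(u_j)$, where
$\alpha d(u_j)/\theta\le\alpha r^{-j}\le(p/2)^j$. By the induction hypothesis and the
inequality $2^z\le1+z$ for $z\in[0,1]$,
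\[
  f(\F_j)\ \le\ 2^{-\alpha\mu(\F)/\theta}\bigl(1+(p/2)^j\bigr).
\]
The lemma follows, because
\[
  \sum_{j=1}^s(1-p)p^{s-j}\bigl(1+(p/2)^j\bigr)\ \le\ (1-p^s)+p^s\sum_{j=1}^s2^{-j}\ \le\ 1.
  \qedhere
\]
\end{proof}

\section{Finding tapered sets}\label{sec:labels}

Let $\mu$ be a distribution over subsets of $[n]$ of size at most $q$, and let $r>1$. For
each integer $t\ge0$, define
\[
  \theta_t=qr^{-t},\qquad
  K_t=\{u: d(u)>\theta_t\},\qquad
  \beta_t=\Pr_{S\sim\mu}\bigl[S\setminus K_t\text{ is not $(\theta_t,r)$-tapered}\bigr].
\]
The degrees sum to at most $q$, so $|K_t|\le r^t$.

\begin{lemma}[The Labeling Lemma]\label{lem:labels}
$\sum_{t\ge0}\beta_t\le q$.
\end{lemma}

\begin{proof}
Fix $S\in\supp(\mu)$ and go through its elements in any order. Label each $u$ with the
largest integer $\ell$, possibly negative, that has not been used yet and satisfies
$d(u)\le qr^{-\ell}$. There is a largest one because $d(u)>0$.

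Suppose that $t$ is never used. Then $t$ was available to every $u\in S\setminus K_t$, so
these elements received distinct labels greater than $t$. If we list them by increasing
label, the $j$-th has label at least $t+j$, and hence degree at most $\theta_tr^{-j}$.
Thus $S\setminus K_t$ is $(\theta_t,r)$-tapered for all but at most $|S|\le q$ values of
$t$. Now take the expectation over $S$.
\end{proof}

\section{RLDC lower bounds}\label{sec:rldc}

Throughout this section, $C\colon\{0,1\}^k\to\Sigma^n$ is a non-adaptive
$(q,\delta,\sigma)$-RLDC and $W\sim\Bin([n],p)$. Given a message $x$ and an index $i$, a
\emph{rival} is a codeword $C(x')$ with $x'_i\ne x_i$. We say that $W$ \emph{leaves $x_i$
open} if some rival agrees with $C(x)$ on $W$.

\subsection{Determining the message from a sample}

\begin{lemma}\label{lem:bit}
Fix $x$ and $i$, let $\alpha\ge1$ and $r>2\alpha$, and put $p=2\alpha/r$. Define $K_t$
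and $\beta_t$ from $\mu=\mu_i$ as in Section~\ref{sec:labels}. If $r^t\le\delta n$, then
\[
  \Pr_W[W\text{ leaves $x_i$ open}]\ \le\ 2^{L|K_t|}\cdot2^{-\alpha(\sigma-\beta_t)r^t/q}.
\]
\end{lemma}

\begin{proof}
Write $K=K_t$. For $\kappa\in\Sigma^K$, let $w^\kappa$ be the word that equals $\kappa$ on
$K$ and $C(x)$ elsewhere. Say that a set $S$ \emph{refutes} $\kappa$ if no rival agrees
with $w^\kappa$ on $S$.

Run the decoder on $w^\kappa$. If its query set does not refute $\kappa$, then it sees
what it would see on some rival, and by completeness it outputs $1-x_i$. Since
$|K|\le r^t\le\delta n$, soundness implies that the sets refuting $\kappa$ have mass at
least $\sigma$. Those among them for which $S\setminus K$ is $(\theta_t,r)$-tapered have
mass at least $\sigma-\beta_t$. By Lemma~\ref{lem:sampling},
\[
  \Pr_W[\text{no subset of $K\cup W$ refutes $\kappa$}]\ \le\ 2^{-\alpha(\sigma-\beta_t)r^t/q}.
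\]

If a rival $z$ agrees with $C(x)$ on $W$, then for $\kappa=z_K$ it agrees with $w^\kappa$
on all of $K\cup W$, so no subset of $K\cup W$ refutes this $\kappa$. A union bound over
the $2^{L|K|}$ choices of $\kappa$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $\Pr_W[W\text{ leaves $x_i$ open}]\le1/4$ for all $x$ and $i$, then
\begin{equation}\label{eq:goal}
  k\ \le\ \tfrac43\,pnL .
\end{equation}
\end{lemma}

\begin{proof}
Fix $W$, let $X$ be uniform in $\{0,1\}^k$, and let $Y=C(X)_W$. Given the value of $Y$, the
bit $X_i$ has entropy at most $1$ if $W$ leaves it open, and entropy $0$ otherwise. So
\[
  k=H(X)\ \le\ H(Y)+\sum_{i=1}^kH(X_i\mid Y)
  \ \le\ |W|L+\sum_{i=1}^k\Pr_X[W\text{ leaves $X_i$ open}].
\]
Averaging over $W$ gives $k\le pnL+k/4$.
\end{proof}

\subsection{The length lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=q/\sigma\ge1$ and $c=\lceil a+\frac12\rceil$. Then $c\le\lceil a\rceil+1$. Also
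$c\le2a$, since $c=2$ when $a\le\frac32$ and $c<a+\frac32$ always. Set
\[
  r=n^{1/c},\qquad \alpha=9a^2L,\qquad p=2\alpha/r .
\]
We claim that \eqref{eq:goal} holds. For $p\ge1$ it follows from $k\le nL$, so assume
$p<1$, and fix $x$ and $i$. By Lemma~\ref{lem:labels}, some $t\in\{0,\dots,c-1\}$ has
$\beta_t\le q/c$. For this $t$,
\[
  r^t\le n^{1-1/c}\le n^{1-1/(2a)}\le\delta n
  \qquad\text{and}\qquad
  \frac{\sigma-\beta_t}{q}\ \ge\ \frac1a-\frac1{a+1/2}\ \ge\ \frac1{3a^2}.
\]
By Lemma~\ref{lem:bit}, $W$ leaves $x_i$ open with probability at most
$2^{Lr^t-3Lr^t}\le1/4$, and Lemma~\ref{lem:entropy} gives the claim. Substituting the
value of $p$,
\[
  \frac{k}{24a^2L^2}\ \le\ n^{1-1/c}\ \le\ n^{\lceil a\rceil/(\lceil a\rceil+1)} .
\]
Raising both ends to the power $1+1/\lceil a\rceil$ proves the theorem.
\end{proof}

\subsection{The query lower bound at constant rate}

The estimate $|K_t|\le r^t$ cannot be nearly tight for many values of $t$ at once. To
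prove Theorem~\ref{thm:rate}, we take this into account when choosing $t$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Set $c=\lceil2q/\sigma\rceil$, $r=(\delta n)^{\sigma/(2q)}$, $\alpha=8L$ and
$p=2\alpha/r$. Now \eqref{eq:goal} reads $r\le\frac{64}{3}L^2n/k$, so it suffices to prove
it. As before we may assume $p<1$, and then $r>2$. Fix $x$ and $i$. Summing geometric
series, we get $\sum_{t\ge0}r^{-t}\le2$ and
\[
  \sum_{t\ge0}|K_t|r^{-t}\ =\ \sum_{u}\ \sum_{t\ge0:\ r^{-t}<d(u)/q}r^{-t}
  \ \le\ \sum_u\frac{2d(u)}q\ \le\ 2 .
\]
Together with Lemma~\ref{lem:labels}, this gives
\[
  \sum_{t=0}^{c-1}\Bigl(\beta_t+\frac q4\bigl(|K_t|+1\bigr)r^{-t}\Bigr)\ \le\ 2q\ \le\ c\sigma .
\]
Choose $t$ whose summand is at most $\sigma$. Then
$\alpha(\sigma-\beta_t)r^t/q\ge2L(|K_t|+1)$, and $r^t\le\delta n$ because $t<2q/\sigma$.
By Lemma~\ref{lem:bit}, $W$ leaves $x_i$ open with probability at most $2^{-2L}\le1/4$,
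and Lemma~\ref{lem:entropy} yields \eqref{eq:goal}. The last assertion of the theorem
follows by taking logarithms and using $n\ge k/L$.
\end{proof}

\begin{thebibliography}{BGHSV06}

\bibitem[BGHSV06]{BGHSV06}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan.
Robust PCPs of proximity, shorter PCPs, and applications to coding.
\emph{SIAM J. Comput.}, 36(4):889--974, 2006.

\bibitem[CY24]{CY24}
G.~Cohen and T.~Yankovitz.
Asymptotically-good RLCCs with $(\log n)^{2+o(1)}$ queries.
In \emph{CCC}, pages 8:1--8:16, 2024.

\bibitem[DGL23]{DGL23}
M.~Dall'Agnol, T.~Gur, and O.~Lachish.
A structural theorem for local algorithms with applications to coding, testing, and
verification. \emph{SIAM J. Comput.}, 52(6):1413--1463, 2023.

\bibitem[FLV15]{FLV15}
E.~Fischer, O.~Lachish, and Y.~Vasudev.
Trading query complexity for sample-based testing and multi-testing scalability.
In \emph{FOCS}, pages 1163--1182, 2015.

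\bibitem[GGS25]{GGS25}
G.~Goldberg, T.~Gur, and S.~Saraogi.
Nearly tight lower bounds for relaxed locally decodable codes via robust daisies.
arXiv:2511.21659 and ECCC TR25-192, 2025.

\bibitem[GGS26]{GGS26}
G.~Goldberg, T.~Gur, and S.~Saraogi.
Lower bounds for adaptive relaxed locally decodable codes via the capped
Horvitz--Thompson estimator. arXiv:2611.04678, 2026.

\bibitem[GL21]{GL21}
T.~Gur and O.~Lachish.
On the power of relaxed local decoding algorithms.
\emph{SIAM J. Comput.}, 50(2):788--813, 2021.

\bibitem[Gol23]{Goldreich23}
O.~Goldreich.
On the lower bound on the length of relaxed locally decodable codes.
ECCC TR23-064, 2023.

\bibitem[Gol24a]{Goldberg24}
G.~Goldberg.
Linear relaxed locally decodable and correctable codes do not need adaptivity and
two-sided error. In \emph{ICALP}, pages 74:1--74:20, 2024.

\bibitem[Gol24b]{Goldreich24}
O.~Goldreich.
On the relaxed LDC of BGHSV: A survey that corrects the record.
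ECCC TR24-078, 2024.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
In \emph{STOC}, pages 80--86, 2000.

\bibitem[KW66]{KW66}
A.~G.~Konheim and B.~Weiss.
An occupancy discipline and applications.
\emph{SIAM J. Appl. Math.}, 14(6):1266--1274, 1966.

\bibitem[MS85]{MS85}
B.~Monien and E.~Speckenmeyer.
Solving satisfiability in less than $2^n$ steps.
\emph{Discrete Appl. Math.}, 10(3):287--295, 1985.

\end{thebibliography}
\end{document}
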